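# Long Memory of the de Sitter Space Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Krotov and Polyakov found, at second order of perturbation theory, that massive fields in the global de Sitter space remember when their interaction was switched on. We prove that this memory is present in an exact interacting theory, and we find its size. In two dimensions we start from the Bunch–Davies vacuum and switch on a periodic potential at the time $-\log(1/\varepsilon)$. For every value of the couplings, and with no ultraviolet cut-off, the energy density at the neck lies between two positive multiples of $\varepsilon^{-2}$. In any dimension, under stated conditions on the matter, every homogeneous clustering state of the contracting patch other than the vacuum is blue-shifted like radiation.

## 1. Introduction

Any infrared approach to the cosmological constant must first face a simpler question. Can quantum matter produce a large stress tensor in a fixed de Sitter (dS) space?

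Krotov and Polyakov [1] proposed the following test. Put a free massive field in the Bunch–Davies vacuum of the global $dS_{d+1}$, with unit Hubble constant. Switch on a coupling $\lambda(\varepsilon n_0)$, where $n_0=\sinh t$, so that it starts to act at $t\approx-\log(1/\varepsilon)$. In flat space the limit $\varepsilon\to0$ gives the interacting vacuum. In dS they found a correction to $\langle\varphi^2\rangle$ of order $\lambda^2M_{Pl}^{d-1}\log(1/\varepsilon)$. Polyakov [2] later showed that it becomes a power, $\varepsilon^{-(d-1)}$, if the ultraviolet cut-off is removed first.

This leaves several puzzles. Secular terms often sum to something bounded, so could the higher orders cancel the effect? Does it exist at strong coupling, where there are no particles to count? How can it coexist with a regular dS invariant vacuum?

We will answer these questions without expanding in the coupling. For $d=1$ and a class of potentials which includes the sine-Gordon model, we prove that the energy density at the neck satisfies

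$$
c\,\varepsilon^{-2}\le\rho(t=0)\le C\,\varepsilon^{-2},\qquad c>0, \tag{1}
$$

for all small $\varepsilon$. The full time dependence is given in (15). Most of the argument works in any dimension, and it gives the general law (11). For $d>1$ that law rests on assumptions which we state but do not verify in a model.

The idea is simple. As the space contracts, a larger and larger part of the initial slice comes to influence a single Hubble patch. Any departure from stationarity, however small per unit volume, eventually becomes perfectly visible inside that patch. But a patch of bounded energy has only finitely many distinguishable states. The energy therefore cannot stay bounded, and once it is large, the ordinary blue shift takes over.

## 2. Perturbative vs exact calculations

The state obtained by continuation from the sphere is regular, and it attracts a dense set of states at late times, to all orders of perturbation theory [3]. Marolf and Morrison [4] checked at one loop that the state of [1] also relaxes at late times if $\varepsilon$ is fixed. They remarked that a divergence at $\varepsilon\to0$ is to be expected from the time reverse of this relaxation.

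Anderson and Mottola [5] computed the blue shift of excited states of free fields, and found the radiation law which will reappear below. For interacting fields, summing the leading logarithms requires nonlinear Dyson–Schwinger equations [6]. We know of no earlier result which controls the limit $\varepsilon\to0$ in the full interacting theory.

Let us define the model. We write the global $dS_2$ as

$$
ds^2=a^2(d\tau^2-dx^2),\qquad a=\varepsilon\cosh t=\frac{\varepsilon}{\sin\varepsilon\tau},\qquad x\sim x+\ell,\qquad \ell=\frac{2\pi}{\varepsilon}. \tag{2}
$$

Here $0<\tau<\pi/\varepsilon$ and $n_0=-\cot\varepsilon\tau$. At fixed $\tau$, the limit $\varepsilon\to0$ gives the contracting Poincaré patch, $a=1/\tau$. The Lagrangian is

$$
\mathcal L=\tfrac12(\partial\varphi)^2-\tfrac12m^2\varphi^2-\chi(\varepsilon n_0)\Big(U(\varphi)-\tfrac12m^2\varphi^2\Big),\qquad U=\sum_{|j|\le J}g_j:\!e^{ij\beta\varphi}\!:. \tag{3}
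$$

The mass $m>0$ and the couplings $g_j=\bar g_{-j}$ are arbitrary. We only require that the dimensions $\Delta_j=(j\beta)^2/4\pi$ satisfy $\Delta\equiv\Delta_J<1$.

For example, $U=(m^2/\beta^2)(1-\cos\beta\varphi)$ switches on an interaction beginning with $\varphi^4$. Replacing $\varphi$ by $\beta^{-1}\sin\beta\varphi$ in $\frac12m^2\varphi^2+\frac16\lambda\varphi^3$ gives an admissible potential, which tends to the cubic one of [1] as $\beta\to0$.

The profile $\chi(\xi)$ is any $C^1$ function with values in $[0,1]$, equal to $0$ for $\xi\le-1/2$ and to $1$ for $\xi\ge-1/\tau_1$. The number $\tau_1>2$ is fixed but arbitrary, so the switching may last any number of Hubble times. For small $\varepsilon$, the field is free at $\tau\le1$, where it is in the Bunch–Davies vacuum. The switching is complete at $\tau\ge\tau_1$.

The Hamiltonian generating $\tau$ is

$$
H=H_0+\tfrac12(1-\chi)m^2a^2\!\int\!:\!\varphi^2\!:dx+\chi\sum_jg_ja^{2-\Delta_j}\!\int\! V_j\,dx,\qquad V_j=\lim_{\kappa\to\infty}\kappa^{\Delta_j}e^{ij\beta\varphi_\kappa}. \tag{4}
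$$

Here $H_0\ge0$ is the normal ordered massless Hamiltonian, and $\varphi_\kappa$ is the field smeared over the length $1/\kappa$. The factor $a^{-\Delta_j}$ converts $\kappa$ into a physical cut-off, which makes the limit covariant. After the switching, the energy density and the pressure are given by

$$
\rho=\frac{\langle H\rangle}{\ell a^2},\qquad \rho-p=\sum_j(2-\Delta_j)\,g_j\,a^{-\Delta_j}\,\frac1\ell\Big\langle\int V_j\,dx\Big\rangle . \tag{5}
$$

The Casimir energy and the conformal anomaly add up to a constant, which we absorb into the cosmological term.

The local dynamics of the sine-Gordon model in $dS_2$ was constructed in [7]. We need estimates uniform in the duration of the evolution, so we give a Hamiltonian construction in Appendix A. Throughout, $C$ denotes constants which may depend on the model and on $\chi$, but not on $\varepsilon$.

## 3. Contracting Universe (equation of state)

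We begin with an elementary estimate, valid for any $d$. Consider homogeneous matter with mean pressure $p$, and suppose that

$$
\rho\ge-C,\qquad|\rho-d\,p|\le C(1+|\rho|)^\theta,\qquad0\le\theta<1. \tag{6}
$$

This says that dense matter behaves like radiation. Put $y=\rho+C+1\ge1$ and $\nu=1-\theta$. The conservation law $a\partial_a\rho=-d\,(\rho+p)$ gives $a\partial_ay=-(d+1)y+O(y^\theta)$, and therefore

$$
\big|a\partial_a(a^{d+1}y)^\nu\big|\le C\,a^{(d+1)\nu}.
$$

The right side is integrable in $\log a$ towards small $a$. Let $A$ be the value of $a^{d+1}y$ at the neck of the global space, or its limit at $a\to0$ in the contracting patch. Integrating from there, on either side of the neck, we get

$$
\big|y^\nu-(A/a^{d+1})^\nu\big|\le C, \tag{7}
$$

and hence

$$
\rho=\frac{A}{a^{d+1}}+O\Big(1+\big(A/a^{d+1}\big)^\theta\Big). \tag{8}
$$

The constants depend only on those in (6).

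Everything is thus decided by one number $A\ge0$. If $A=0$, the energy density stays bounded. The real problem is to show that $A$ does not vanish.

Condition (6) has a simple meaning for a conformal theory deformed by $g\,O$, where $O$ has dimension $\Delta<(d+1)/2$. In that case $\rho=\rho_0+g\langle O\rangle$ and $\rho-dp=(d+1-\Delta)g\langle O\rangle$. Suppose that the flat space vacuum energy density is finite for both signs of the coupling. By scaling, $\rho_0+g'\langle O\rangle\ge-C|g'|^{(d+1)/(d+1-\Delta)}$ for all $g'$. Optimizing over $g'$ gives $|\langle O\rangle|\le C\rho_0^{\Delta/(d+1)}$, which implies (6). Some such condition is needed: the condensate of a heavy free scalar violates (6) and scales like dust.

## 4. Long memory in the Poincaré patch (general fields)

Consider any field theory in the contracting patch $ds^2=\tau^{-2}(d\tau^2-d\vec x^{\,2})$, $\vec x\in\mathbb R^d$, for $\tau\ge\tau_1$. Our goal is to show that bounded energy forces a homogeneous state to be stationary. We use two properties.

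**(i) Causality and covariance.** The bounded observables in a bounded region $B$ of a slice form a von Neumann algebra $\mathcal P(B)$. All states are normal on these algebras, that is, locally given by density matrices. The Heisenberg evolution $\alpha_{\tau,\tau'}$ relates the states on two slices by $\omega_\tau=\omega_{\tau'}\circ\alpha_{\tau,\tau'}$. It enlarges regions by at most $|\tau-\tau'|+0$ and commutes with translations. With the dilatation $D_s:\mathcal P(B)\to\mathcal P(sB)$ it satisfies $\alpha_{s\tau,s\tau'}D_s=D_s\alpha_{\tau,\tau'}$.

**(ii) Compactness.** For each $E$, the homogeneous states with $\rho\le E$, restricted to a ball of two Hubble radii, lie in a set which is compact in norm.

Property (ii) is a version of the phase space condition of Haag and Swieca [8]. In flat space, related conditions have been used to prove uniqueness of the vacuum [9].

We call a homogeneous state *clustering* if $\omega(XY_{\vec x})\to\omega(X)\omega(Y)$ as the translate $Y_{\vec x}$ goes to infinity. By (i), this property is preserved in time.

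Let us measure distances in Hubble units by defining $\sigma_\tau=\omega_\tau\circ D_\tau$. The state is *stationary* if $\sigma_\tau$ does not depend on $\tau$. For $L\ge1$ we have

$$
\sigma_\tau=\sigma_{L\tau}\circ\Theta_L,\qquad\Theta_L=D_{L\tau}^{-1}\,\alpha_{\tau,L\tau}\,D_\tau . \tag{9}
$$

By covariance, the automorphism $\Theta_L$ does not depend on $\tau$. It takes an observable located at $\vec x$ to one located within a distance less than $1$ from $\vec x/L$. If $B_r$ is the ball of radius $r$, it follows that

$$
\Theta_L\,\mathcal P(B_L)\subset\mathcal P(B_2).
$$

Now take a clustering state, and suppose that all the $\sigma_\tau$, restricted to $\mathcal P(B_2)$, lie in one compact set.

Let $\sigma_\tau\ne\sigma_{\tau'}$. Then some local self-adjoint $X$ has different expectation values in these two states. Average its translates over the integer points of $B_{L/2}$. For large $L$ the average belongs to $\mathcal P(B_L)$. By clustering, its variance tends to zero in both states.

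By Chebyshev's inequality, the average has a spectral projection $P_L$ with $\sigma_\tau(P_L)\to1$ and $\sigma_{\tau'}(P_L)\to0$. According to (9), the projection $\Theta_L(P_L)\in\mathcal P(B_2)$ separates the two later states equally well. Thus

$$
\|\sigma_{L\tau}-\sigma_{L\tau'}\|_{\mathcal P(B_2)}\to2\qquad(L\to\infty). \tag{10}
$$

The compact set can be covered by a finite number $n$ of balls of radius $1/2$. If the family $\{\sigma_\tau\}$ had $n+1$ different members, (10) would give $n+1$ points of this set with mutual distances greater than $1$. This is impossible, so the family has at most $n$ members.

The map $\sigma_\tau\mapsto\sigma_{L\tau}=\sigma_\tau\circ\Theta_L^{-1}$ is injective, so it permutes these members. It is also the $n!$-th power of the corresponding map for $L^{1/n!}$. Hence it is the identity. We have proved:

*A clustering state which stays in a compact set on $\mathcal P(B_2)$ is stationary.*

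Suppose further that the theory has a dS vacuum $\Omega$. By this we mean a stationary clustering state with the Reeh–Schlieder property. We use that property in the following form: if $Z_L$ is a bounded sequence in a fixed local algebra and $\Omega(Z_L^\dagger Z_L)\to0$, then $Z_L\to0$ strongly.

If $\sigma\ne\Omega$ were another stationary clustering state, the construction above would give projections in $\mathcal P(B_2)$ whose expectations tend to $0$ in $\Omega$ and to $1$ in $\sigma$. This contradicts strong convergence to zero. So the vacuum is the only such state.

We combine this with (8). *In a theory with a vacuum which satisfies (i), (ii) and (6), every other homogeneous clustering state of finite energy density has*

$$
\rho=A\,\tau^{d+1}+O\big(\tau^{\theta(d+1)}\big),\qquad A>0. \tag{11}
$$

Indeed, $A=0$ would make $\rho$ bounded. By (ii) the state would then be stationary, and so it would be the vacuum.

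## 5. Periodic interactions, Poincaré patch

We return to the model (3), where no assumptions will be needed. Let $\mathcal A(I)$ be the von Neumann algebra generated by $\varphi$ and its momentum $\Pi$ on an interval $I$. Let $\mathcal P(I)$ be the subalgebra invariant under the shift $\varphi\to\varphi+R$, where $R=2\pi/\beta$. These algebras do not depend on the length of the circle, provided it is longer than $I$.

The appendices establish four facts.

**(a)** With $\rho_0=\langle H_0\rangle/\ell a^2\ge0$, every state of finite energy satisfies

$$
a^{-\Delta_j}\frac1\ell\Big|\Big\langle\int V_j\,dx\Big\rangle\Big|\le C(1+\rho_0)^{\Delta/2}. \tag{12}
$$

By (4) and (5), this gives (6) with $\theta=\Delta/2$, and also $\rho_0\le2\rho+C$.

**(b)** The evolution exists and propagates at unit speed. We have $\rho(\tau_1)\le C$, and the conservation law holds for $\tau\ge\tau_1$. As $\varepsilon\to0$, the evolution of any local observable over a finite interval of $\tau$ converges strongly. For $\tau\ge\tau_1$ the limit satisfies (i) and commutes with the shift.

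**(c)** For each $E$ there is a compact set of states on $\mathcal P([-2,2])$ with the following property. On any sufficiently long circle, it contains the restriction of every translation invariant vector whose $\langle H_0\rangle$ per unit length is at most $E$.

**(d)** At $\tau=1$, the Bunch–Davies states converge in norm on each $\mathcal A(I)$ to the Bunch–Davies state of the patch. The latter is homogeneous and clustering, and it has the Reeh–Schlieder property.

By (b) and (d), the states $\omega^\varepsilon_\tau$ of the global problem have a limit,

$$
\omega_\tau^\varepsilon(X)\to\omega_\tau(X), \tag{13}
$$

for fixed $\tau$ and local $X$. This limit is homogeneous and clustering.

We must exclude the possibility that the switching lands exactly on a stationary state. The reason it cannot is that the initial state singles out a value of $\varphi$, whereas a stationary state cannot break the shift symmetry. Restoration of symmetries in dS is a familiar idea [10]. Here is a proof of the form we need.

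Suppose that $\sigma_\tau=\omega_\tau\circ D_\tau$ is stationary on the algebras $\mathcal P$, and write $\sigma=\sigma_{\tau_1}$. Let $h$ be a smooth even function supported in $[-1,1]$, with $\int h=1$. Choose $0<\gamma<\beta$ so small that

$$
z=\sigma\big(e^{i\gamma\varphi(h)}\big)\ne0 .
$$

For integer $L$, let $Y_L$ be the average of the translates of $e^{i\gamma\varphi(h)}$ over the integers $|x|\le L-1$. Let $Y_L'$ be the translate of $Y_L$ by $7L$. By clustering, both have mean $z$ and variance tending to zero. Their product $Y_LY_L'^\dagger$ is invariant under the shift.

By the localization property of $\Theta_L$,

$$
\Theta_L(Y_L)\in\mathcal A([-2,2]),\qquad\Theta_L(Y'_L)\in\mathcal A([5,9]).
$$

The operators $Z_L=\Theta_L(Y_LY_L'^\dagger)$ therefore belong to the fixed algebra $\mathcal P([-2,9])$ and have norm at most one. Stationarity means $\sigma\circ\Theta_L=\sigma$ on $\mathcal P$, so

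$$
\sigma\Big(\big(Z_L-|z|^2\big)^\dagger\big(Z_L-|z|^2\big)\Big)\to0 . \tag{14}
$$

Evolve these operators back to $\tau=1$. They remain in a fixed local algebra, and $\sigma$ becomes the Bunch–Davies state. The Reeh–Schlieder property and (14) then give $Z_L\to|z|^2$ strongly. In particular, $\sigma(u^\dagger Z_Lu)\to|z|^2$ for every local unitary $u$.

Take $u=e^{-iR\,\Pi(f)}$, where $f$ is smooth, equals $1$ on $[-2,2]$, and vanishes outside $[-3,3]$. It acts as the shift on $\Theta_L(Y_L)$ and commutes with $\Theta_L(Y_L')$. Since $\Theta_L$ commutes with the shift, we obtain

$$
u^\dagger Z_Lu=e^{i\gamma R}Z_L .
$$

The same expectation value thus tends to $e^{i\gamma R}|z|^2$. But $0<\gamma R<2\pi$, which is a contradiction.

*The limit state is not stationary on $\mathcal P$, whatever the couplings and the profile $\chi$.*

## 6. Periodic interactions, complete dS space

We can now treat the global problem. By (a) and (b), the estimates (7) and (8) hold for all $\tau\ge\tau_1$, with constants independent of $\varepsilon$. Let $A_\varepsilon$ be the value of $a^2y$ at the neck.

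Applying (7) at $\tau=\tau_1$, where $\rho\le C$ and $a\to1/\tau_1$, gives the upper bound $A_\varepsilon\le C$.

For the lower bound, suppose that $A_\varepsilon\to0$ along some sequence $\varepsilon\to0$. Fix $\tau\ge\tau_1$. Since $a\to1/\tau$, equation (7) bounds $\limsup\rho(\tau)$ by a constant which *does not depend on $\tau$*. By (a), the same is true of $\rho_0$.

The rescaled state $\omega^\varepsilon_\tau\circ D_\tau$ lives on a circle of length $\ell/\tau\to\infty$. Its value of $\langle H_0\rangle$ per unit length is $\tau^2a^2\rho_0$, and $\tau a\to1$. So, for $\varepsilon$ small enough along the sequence, its restriction to $\mathcal P([-2,2])$ lies in the compact set of (c), with one value of $E$ for all $\tau$.

A set which is compact in norm is closed under the pointwise limits (13). Hence every $\sigma_\tau$ lies in this set. By Section 4 the limit state is stationary, and by Section 5 it is not. Therefore $A_\varepsilon$ is bounded away from zero.

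We have obtained our main result. *For the model (3), with any $m>0$, any couplings, any $\Delta<1$ and any admissible profile, there are constants $c,C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and at all times after the switching,*

$$
\boxed{\ \rho(t)=\frac{A_\varepsilon}{(\varepsilon\cosh t)^2}+O\Big(1+(\varepsilon\cosh t)^{-\Delta}\Big),\qquad c\le A_\varepsilon\le C.\ } \tag{15}
$$

*The pressure obeys the same formula, and the error is uniform in $t$ and $\varepsilon$.*

Setting $t=0$ gives (1). The first term dominates whenever $\varepsilon\cosh t\ll1$, that is, during the whole interval $|t|\le\log(1/\varepsilon)-O(1)$.

## 7. Conclusions

The physical content of (15) is as follows. The switching leaves an excitation of order one in each Hubble patch. There are about $1/\varepsilon$ such patches, and by the time of the neck their energy has been blue-shifted by another factor $1/\varepsilon$. The nontrivial point is that the interaction cannot absorb this excitation along the way, even at strong coupling.

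The higher orders therefore do not cancel the effect found in [1]. No Planck mass appears in (15). The infrared regulator itself sets the energy scale at the neck, and this is the exact form of the UV/IR mixing in this model.

There is no conflict with the Euclidean results. At fixed $\varepsilon$, the large term in (15) disappears for $t>\log(1/\varepsilon)$. According to (11), a regular vacuum may exist, but it is the only homogeneous clustering state which survives the contraction with bounded energy.

The back reaction is large. In Jackiw–Teitelboim gravity the metric stays exactly de Sitter, so (15) can be used directly. After the switching, the constraint on the suitably normalized dilaton is $\tanh t\,\dot\Phi-\Phi=\rho$. It gives $\Phi(0)\approx-A_\varepsilon/\varepsilon^2$, which overwhelms a background value $\Phi_0$ after about $\frac12\log\Phi_0$ e-folds of contraction. The source has $p\approx\rho$, so this is not by itself a screening of the cosmological constant.

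Three things remain open. The constant $c$ was obtained by contradiction, so we have no value for it. Polynomial potentials are not covered, because a large condensate violates (6). Finally, for $d>1$, properties (i), (ii) and (6) still have to be established in an interacting model.

## Appendix A. Vertex operators and the time evolution

### A.1 The energy bound

On a circle of length $\ell$ we write

$$
\varphi=\varphi_0+\sum_{k\ne0}\frac{b_ke^{ikx}+h.c.}{\sqrt{2\ell|k|}},\qquad H_0=\frac{\Pi_0^2}{2\ell}+\sum_{k\ne0}|k|\,b_k^\dagger b_k,\qquad[\varphi_0,\Pi_0]=i .
$$

Let $\varphi_\kappa$ be the convolution of $\varphi$ with $\kappa h(\kappa x)$. Put $V_\kappa=\kappa^\delta e^{i\gamma\varphi_\kappa}$, where $\delta=\gamma^2/4\pi<1$ and $\kappa\ge1/\ell$. Stability of this interaction is a classical result [11]. We derive the form of it which we need.

We have $\kappa\partial_\kappa\varphi_\kappa=\psi+\psi^\dagger$, where

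$$
\psi(x)=\sum_{k\ne0}\frac{w(k/\kappa)}{\sqrt{2\ell|k|}}\,b_ke^{ikx},\qquad w(v)=-v\hat h'(v).
$$

The commutator of $\psi$ with $\varphi_\kappa$ is a Riemann sum:

$$
[\psi(x),\varphi_\kappa(x)]=-\frac1{\kappa\ell}\sum_{k>0}(\hat h\hat h')(k/\kappa)=\frac1{4\pi}+O\Big(\frac1{\kappa\ell}\Big).
$$

When we move $\psi$ to the right, this commutator cancels the derivative of $\kappa^\delta$. We are left with

$$
\kappa\partial_\kappa V_\kappa=i\gamma\big(\psi^\dagger V_\kappa+V_\kappa\psi\big)+O(1/\kappa\ell)\,V_\kappa .
$$

Now $\|V_\kappa\|=\kappa^\delta$. Since $w(v)/v$ is bounded,

$$
\int\|\psi(x)\Psi\|^2dx=\sum_{k\ne0}\frac{w(k/\kappa)^2}{2|k|}\|b_k\Psi\|^2\le\frac C{\kappa^2}\langle H_0\rangle .
$$

Let $\Psi$ be a unit vector and $e_0=\langle H_0\rangle/\ell$. Applying the Schwarz inequality and integrating over the cut-off, we get for $\kappa'\ge\kappa$

$$
\frac1\ell\Big|\Big\langle\int(V_{\kappa'}-V_\kappa)\,dx\Big\rangle\Big|\le C\kappa^{\delta-1}\big(\sqrt{e_0}+1/\ell\big). \tag{A1}
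$$

Thus $\int V_\kappa\,dx$ converges as a quadratic form. Use the norm bound up to $\kappa=\sqrt{e_0}+1/\ell$, and (A1) above that value. This gives

$$
\frac1\ell\Big|\Big\langle\int V_\kappa\,dx\Big\rangle\Big|\le C\big(\sqrt{e_0}+1/\ell\big)^\delta \tag{A2}
$$

for all $\kappa$, including $\kappa=\infty$. Since $1/\ell\le a$ in (2), this proves (12).

### A.2 Existence of the evolution

Fix a compact interval of $\tau$. At finite $\kappa$ the Hamiltonian $H_\kappa$ is quadratic plus a bounded term $W_\kappa$, so it has a unitary evolution $\mathcal U_\kappa$. Let $\hat\varphi_k$ be the orthonormal Fourier modes, and define

$$
M=\sum_{|k|\le K}\hat\varphi_k^\dagger\hat\varphi_k,\qquad N=H_0+M+\ell .
$$

The operator $W_\kappa$ is built from Weyl operators with smooth test functions, so it preserves the form domain of $N$.

Up to a c-number, $\int:\!\varphi^2\!:dx$ equals $M$ plus the normal ordered modes with $|k|>K$. With $n_k=\langle b_k^\dagger b_k\rangle$, the expectation of the latter is bounded in modulus by

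$$
\sum_{|k|>K}\frac{2n_k+\sqrt{n_k}}{|k|}\le\frac2{K^2}\langle H_0\rangle+C\sqrt{\ell\langle H_0\rangle}.
$$

Choose $K^2\ge4m^2a^2$ on the interval. Together with (A2), this shows that $F=H_\kappa+M+C_1\ell$ satisfies $N/2\le F\le CN$ for a suitable constant $C_1$. Its derivative is

$$
\partial_\tau\langle F\rangle=\langle\partial_\tau H_\kappa\rangle+\langle i[H_0,M]\rangle .
$$

Both terms are bounded by $C\langle N\rangle$. For the second one we use $\sum_{|k|\le K}\hat\Pi_k^\dagger\hat\Pi_k\le C(H_0+\ell)$. Gronwall's inequality gives

$$
\langle N\rangle_{\tau'}\le C\langle N\rangle_\tau, \tag{A3}
$$

uniformly in $\kappa$. On $[1,\tau_1]$ the constant is also independent of $\varepsilon$. Since initially $\langle N\rangle\le C\ell$ (Appendix B.2), we get $\rho(\tau_1)\le C$.

By (A1) and (A3),

$$
\big|\partial_\tau\langle\mathcal U_\kappa\Psi,\mathcal U_{\kappa'}\Psi\rangle\big|\le C\kappa^{\Delta-1}\langle\Psi,N\Psi\rangle .
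$$

Hence $\mathcal U_\kappa$ converges strongly to a unitary evolution, which also satisfies (A3). The same argument shows that, on a fixed circle, the evolution is strongly continuous under $C^1$ changes of the coefficients in (4).

For $\tau\ge\tau_1$ we have, at finite $\kappa$,

$$
\langle H_\kappa\rangle_{\tau'}=\langle H_\kappa\rangle_\tau+\int_\tau^{\tau'}\langle\partial W_\kappa\rangle .
$$

Start from a fixed vector at the time $\tau$ and let $\kappa\to\infty$. The terms with vertex operators converge by (A1) and (A3), while $\langle H_0\rangle_{\tau'}$ is lower semicontinuous. So the identity survives as an inequality $\le$. Exchanging $\tau$ and $\tau'$ gives the opposite inequality. This proves the conservation law, with the pressure (5).

### A.3 Causality

The Hilbert space above is also the Fock space of the field of unit mass. On a short interval, the vacuum two-point functions of that field on two different circles differ by a smooth kernel. By the standard criterion of quasi-equivalence [12], the two algebras $\mathcal A(I)$ are isomorphic through the map which fixes the Weyl operators. We identify them in this way.

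Let $X\in\mathcal A(I)$. Expand $\mathcal U_\kappa^\dagger X\mathcal U_\kappa$ in nested commutators with $W_\kappa$, in the interaction picture of the quadratic part. That part propagates at unit speed, and each commutator enlarges the support by at most $2/\kappa$. The $n$-th term has norm at most $(C\ell\kappa^\Delta)^n\|X\|/n!$.

Fix $r>0$. Since $\Delta<1$, the sum of the terms with $n>r\kappa/2$ tends to zero as $\kappa\to\infty$. The remaining terms lie within the distance $|\tau-\tau'|+r$ of $I$, and they are the same on every sufficiently long circle. So the limiting evolution has unit speed and is locally independent of $\ell$.

We may therefore compute it on one fixed circle. As $\varepsilon\to0$, the coefficients $a$ and $\chi(\varepsilon n_0)$ converge in $C^1$ to $1/\tau$ and $\chi(-1/\tau)$. The strong convergence in (b) follows.

Finally, $D_s$ sends $\varphi(x)\to\varphi(sx)$ and $\Pi(x)\to s\Pi(sx)$, so that $V_\kappa(x)\to s^\delta V_{\kappa/s}(sx)$. The interaction $\int\tau^{\delta-2}V\,d\tau\,dx$ is therefore invariant under dilatations. For $\chi=1$ the Hamiltonian is also invariant under the shift. This completes the proof of (b).

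## Appendix B. Compactness and the initial state

### B.1 Compactness

The use of a local number operator below is due to Glimm and Jaffe [13]. Let $\Psi$ be translation invariant, with $\langle H_0\rangle\le E\ell$, and let $I=[-r,r]$. We will represent its restriction to $I$ by a density matrix on a fixed reference circle, of length $\ell_0=2r+4$.

Choose smooth real functions $\zeta,\tilde\zeta$ on the reference circle with $\zeta^2+\tilde\zeta^2=1$, where $\zeta=1$ on $I$ and $\zeta=0$ outside $[-r-1,r+1]$. Let $\bar\varphi$ be $\varphi(h)$ translated by $r+3$, and put $\varphi_*=R\lfloor\bar\varphi/R\rfloor$. This operator commutes with the fields on the support of $\zeta$, and $\|\bar\varphi-\varphi_*\|\le R$.

Let $\tilde\varphi,\tilde\Pi$ be an independent field of unit mass on the reference circle, in its vacuum. The fields

$$
\varphi'=\zeta(\varphi-\varphi_*)+\tilde\zeta\tilde\varphi,\qquad\Pi'=\zeta\Pi+\tilde\zeta\tilde\Pi
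$$

obey the canonical commutation relations. On $I$ they differ from $\varphi,\Pi$ by a multiple of the shift, so they define the same state on $\mathcal P(I)$. With $\mu_q=\sqrt{q^2+1}$, their annihilation operators are

$$
c_q=(2\ell_0)^{-1/2}\int e^{-iqx}\big(\mu_q^{1/2}\varphi'+i\mu_q^{-1/2}\Pi'\big)dx .
$$

We will show that

$$
\sum_q\mu_q^{1/2}\langle c_q^\dagger c_q\rangle\le C(1+E). \tag{B1}
$$

Write $\varphi-\varphi_*=(\varphi-\bar\varphi)+(\bar\varphi-\varphi_*)$. By the triangle inequality, we can estimate the contributions to $c_q$ separately.

The bounded operator $\bar\varphi-\varphi_*$ enters with a coefficient proportional to $\mu_q^{1/2}\hat\zeta(q)$, which decreases rapidly. The zero mode $\Pi_0/\ell$ also has a rapidly decreasing coefficient, and its mean square is at most $2E$.

The creation part of the auxiliary field has the kernel $(\mu_q-\mu_{q'})(\mu_q\mu_{q'})^{-1/2}$ times a rapidly decreasing function of $q+q'$. It contributes $O(\mu_q^{-2})$ to $\langle c_q^\dagger c_q\rangle$, which is summable in (B1).

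The remaining part of $c_q$ is

$$
(2\ell_0)^{-1/2}\sum_{k\ne0}(2\ell|k|)^{-1/2}\big(x_q(k)\,b_k+y_q(k)\,b_k^\dagger\big),
$$

with

$$
x_q(k)=\mu_q^{-1/2}\big[(\mu_q+|k|)\hat\zeta(q-k)-\mu_q\hat\zeta(q)\eta(k)\big],
$$

$$
y_q(k)=\mu_q^{-1/2}\big[(\mu_q-|k|)\hat\zeta(q+k)-\mu_q\hat\zeta(q)\eta(-k)\big].
$$

Here $\eta(k)=e^{ik(r+3)}\hat h(k)$, so that $\eta(0)=1$.

Both coefficients vanish at $k=0$. For $|k|\le1$ they are bounded by $|k|$ times a rapidly decreasing function of $q$. For $|k|>1$ we use the rapid decrease of $\hat\zeta$ and $\eta$, together with $\big|\mu_q-|k|\big|\le1+|q+k|$. This gives, for all $k$,

$$
\sum_q\mu_q^{1/2}|x_q(k)|^2\le Ck^2,\qquad\sum_q\mu_q^{1/2}|y_q(k)|^2\le C\min\big(k^2,|k|^{-1/2}\big).
$$

Translation invariance gives $\langle b_k^\dagger b_{k'}\rangle=n_k\delta_{kk'}$. The contribution of this part to (B1) is therefore at most

$$
\frac C\ell\sum_{k\ne0}|k|\,n_k+\frac C\ell\sum_{k\ne0}\min\big(|k|,|k|^{-3/2}\big)\le C(1+E).
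$$

This proves (B1).

A regular state of the canonical commutation relations with a finite mean particle number is given by a density matrix in Fock space [14]. The operator $\sum_q\mu_q^{1/2}c_q^\dagger c_q$ has only finitely many eigenstates below any level. The density matrices satisfying (B1) thus form a set which is compact in the trace norm. This proves (c).

If also $\langle\varphi(h)^2\rangle\le E$, we may take $\varphi_*=0$. The same proof then gives compactness on the whole of $\mathcal A(I)$.

### B.2 The initial state

The Bunch–Davies two-point function $G$ depends only on the invariant $Z$, where

$$
1-Z=\frac{\cos\varepsilon(\tau-\tau')-\cos\varepsilon(x-x')}{\sin\varepsilon\tau\,\sin\varepsilon\tau'} .
$$

Near $Z=1$ it has the form $-\frac1{4\pi}G_1(Z)\log(1-Z)+G_2(Z)$, with $G_1,G_2$ analytic and $G_1(1)=1$. As $\varepsilon\to0$, the ratio of $1-Z$ to $(x-x')^2-(\tau-\tau')^2$ converges smoothly to $1/2\tau\tau'$. The smeared two-point functions at $\tau=1$ therefore converge to those of the patch. In particular, $\langle M\rangle/\ell$ and $\langle\varphi(h)^2\rangle$ stay bounded.

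To bound the energy, subtract the massless vacuum function from $G$ and apply $\frac12(\partial_\tau\partial_{\tau'}+\partial_x\partial_{x'})$ at $\tau=\tau'=1$. The logarithms produced by the two derivatives cancel, and the result is bounded near $x=x'$, uniformly in $\varepsilon$. It is a Fourier series with non-negative coefficients whose sum is $\langle H_0\rangle/\ell$. Hence $\langle N\rangle\le C\ell$.

By B.1, the initial states lie in a compact set on each $\mathcal A(I)$. They converge on Weyl operators, so they converge in norm.

For $m>0$, $G$ decays as a power when $Z\to-\infty$. The limiting Gaussian state thus clusters on Weyl operators. It clusters on all of $\mathcal A(I)$ because bounded combinations of Weyl operators are strongly dense there.

Finally, the Bunch–Davies vector is cyclic for the algebra of every open region [15]. Apply this to a region spacelike to $I$. A bounded sequence in $\mathcal A(I)$ which tends to zero on this vector then tends to zero on a dense set, and hence strongly. This proves (d).

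## References

[1] D. Krotov and A. M. Polyakov, *Infrared sensitivity of unstable vacua*, Nucl. Phys. B 849 (2011) 410, arXiv:1012.2107.

[2] A. M. Polyakov, arXiv:1209.4135.

[3] D. Marolf and I. A. Morrison, arXiv:1010.5327; S. Hollands, Commun. Math. Phys. 319 (2013) 1.

[4] D. Marolf and I. A. Morrison, *The IR stability of de Sitter QFT: physical initial conditions*, arXiv:1104.4343.

[5] P. R. Anderson and E. Mottola, arXiv:1310.0030 and arXiv:1310.1963.

[6] E. T. Akhmedov, U. Moschella and F. K. Popov, *Characters of different secular effects in various patches of de Sitter space*, arXiv:1901.07293.

[7] D. Cadamuro, M. B. Fröb and C. Moreira Ferrera, *The Sine-Gordon QFT in de Sitter spacetime*, arXiv:2404.12324.

[8] R. Haag and J. A. Swieca, Commun. Math. Phys. 1 (1965) 308.

[9] W. Dybalski, *A sharpened nuclearity condition and the uniqueness of the vacuum in QFT*, arXiv:0706.4049.

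[10] L. H. Ford and A. Vilenkin, Phys. Rev. D 33 (1986) 2833; A. A. Starobinsky and J. Yokoyama, Phys. Rev. D 50 (1994) 6357.

[11] J. Fröhlich, Commun. Math. Phys. 47 (1976) 233.

[12] H. Araki and S. Yamagami, Publ. RIMS 18 (1982) 283.

[13] J. Glimm and A. Jaffe, Acta Math. 125 (1970) 203.

[14] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, Theorem 5.2.14.

[15] J. Bros, H. Epstein and U. Moschella, Commun. Math. Phys. 196 (1998) 535; H.-J. Borchers and D. Buchholz, *Global properties of vacuum states in de Sitter space*, arXiv:gr-qc/9803036.
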